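\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,mathrsfs}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\prof}{\mathrm{prof}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\lf}{\mathrm{L}}
\newcommand{\rt}{\mathrm{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\sS}{\mathsf{S}}
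\newcommand{\sE}{\mathsf{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}[1]{\tfrac{#1}{2}}
\newcommand{\pair}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Unitary dual of twisted Yangians]
{Unitary dual of the twisted Yangians $\Y(\oo_N)$ and $\Y(\spp_N)$:\\ The case $N \geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g_N$ be either $\oo_N$ or $\spp_N$, with $N \geq 3$, and let $\Y(\g_N)$ be its twisted Yangian.
We classify the irreducible finite-dimensional representations of $\Y(\g_N)$
whose reflection matrix is unitary up to a scalar.
The Drinfeld polynomials of an irreducible representation determine
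an irreducible representation of a complex group $\Spin_M(\C)$ or $\Sp_M(\C)$,
and we prove that the first is unitary exactly when the second is.
Since the unitary duals of these groups are known, this gives a complete list.
We also deduce that unitarity is stable in $N$,
and that it forces the normalized reflection matrix to be holomorphic on a half-plane.
\end{abstract}

\maketitle

\section{Introduction}
Once the irreducible representations of an algebra with involution have been parametrized,
the next problem is to decide which of them are unitary.
The parameters rarely show the answer.
For complex semisimple groups, the irreducible representations
were classified by D. Zhelobenko (see \cite{D}), and the unitary dual came much later.
It was obtained by D. Vogan \cite{V} for $\GL_m(\C)$,
and by D. Barbasch \cite{B} for the orthogonal and symplectic groups.
The genuine representations of the spin groups were studied by A. Brega \cite{Br},
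and their classification was completed by K. D. Wong and H. Zhang \cite{WZ}.
\vskip 10pt

This paper treats the same problem for twisted Yangians.
Let $\g_N$ be $\oo_N$ or $\spp_N$.
The twisted Yangian $\Y(\g_N)$, introduced by G. Olshanski \cite{O},
is a coideal subalgebra of the Yangian $\Y(\gl_N)$.
A representation of it is given by an $N \times N$ matrix $S(u)$ of operators
which solves a form of the reflection equation of I. Cherednik \cite{Ch} and E. Sklyanin \cite{Sk}.
Such a matrix describes the reflection of a particle off an integrable boundary
with internal degrees of freedom.
We call the representation \emph{unitary} if, for some inner product,
$S(u)$ is a scalar multiple of a unitary operator along the line $\re(u) = -N/4$
(see Definition \ref{def.unitary}).
The obvious examples are the tensor products of exterior powers of $\C^N$
whose spectral parameters lie on suitable vertical lines.
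\par

The irreducible finite-dimensional representations of $\Y(\g_N)$ were classified by A. Molev \cite{M1}.
Assume that $N \geq 3$, and set $n = [N/2]$.
Up to twists which do not affect unitarity, each of them is a highest weight module
\[
L(\delta; Q_1, \dots, Q_n),
\]
where $Q_1, \dots, Q_n$ are monic polynomials, and $\delta \in \{0,1\}$ is equal to $1$
only for the spinorial representations in the orthogonal case (see Section \ref{sec.Y}).
S. Khoroshkin and M. Nazarov \cite{KN1,KN2} then used Howe duality
to realize the modules with $\delta = 0$ as images of intertwining operators.
To our knowledge, the unitary ones have not been determined for any $N \geq 3$.
\vskip 10pt

To give the answer, set $m = \sum_d \deg Q_d$ and $M = 2m+\delta$.
Let $G_M$ be $\Spin_M(\C)$ if $\g_N = \oo_N$, and $\Sp_M(\C)$ if $\g_N = \spp_N$.
To each linear factor $u+\lambda_a$ of each $Q_d(u)$, we attach the numbers
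\[
\mu_a = \half{N}-d, \qquad \nu_a = 2\lambda_a-\mu_a.
\]
Let $J(\mu,\nu)$ be the irreducible representation of $G_M$ with Zhelobenko parameter $(\mu,\nu)$.

\begin{thm}\label{intro1}
Suppose that $N \geq 3$.
The representation $L(\delta; Q_1, \dots, Q_n)$ of $\Y(\g_N)$ is unitary
if and only if the representation $J(\mu,\nu)$ of $G_M$ is unitary.
\end{thm}

Together with \cite{B,WZ}, this lists all irreducible finite-dimensional unitary representations of $\Y(\g_N)$.
Notice that $M$ is not bounded in terms of $N$.
For instance, the unitary dual of the single algebra $\Y(\spp_4)$
contains the spherical unitary dual of $\Sp_{2m}(\C)$ for every $m$,
with all its unipotent representations and complementary series.
\vskip 10pt

Let us describe the proof.
Let $K$ be a maximal compact subgroup of $G_M$,
and let $\Sigma$ be the spinor module of $\C^M \otimes \C^N$.
For a Harish-Chandra module $X$ of $G_M$,
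the homomorphism of Khoroshkin--Nazarov gives a reflection matrix on
\[
\FF(X) = (X \otimes \Sigma)^K.
\]
This matrix has the shape of a characteristic function in the sense of M. Liv\v{s}ic (see \cite{Bro}),
and a short computation shows that $\FF$ preserves unitarity.
A functor with the same property, with values in modules over graded Hecke algebras,
was constructed by D. Ciubotaru and P. Trapa \cite{CT}.
\par

The difficulty lies in the converse.
Define the \emph{level} of a $K$-type as
the largest absolute value of the coordinates of its highest weight.
The functor $\FF$ forgets every $K$-type of level greater than $N/2$.
So we have to show that the remaining ones control all the others, however large $M$ is.

\begin{thm}[Theorem \ref{level}]\label{intro2}
Let $X$ be an irreducible hermitian representation of $G_M$ whose lowest $K$-type has level $l$.
If the invariant form is positive definite on the $K$-types of level at most $\max\{l+1,2\}$,
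then $X$ is unitary.
\end{thm}

Statements of this kind are not new.
Explicit small $K$-types which detect non-unitarity are found, case by case,
in the course of the classifications \cite{B,WZ} (see also \cite{BDW}).
We give a uniform proof of the statement that we need, which uses no classification of unitary representations.
It tests $X$ by tensoring it with a constituent $E$ of an exterior power of $\C^M$.
One of the two Casimir elements of $G_M$ defines an operator on $E \otimes X$
whose hermitian part depends only on the action of $K$.
By Lyapunov's stability theorem,
positivity on some $K$-types bounds the spectrum of this operator,
and such a bound in turn gives positivity on a further $K$-type.
In one borderline case, the first bound is too weak for the second step.
We exclude this case by exchanging the two Casimir elements (Proposition \ref{bound}).
The eigenvalues here play the role which the exponents of derivatives have
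in J. Bernstein's criterion \cite{Ber} for $p$-adic general linear groups.
\vskip 10pt

The last section contains two consequences and some examples.
We show there that Theorem \ref{intro1} fails for $\Y(\spp_2)$,
so that the hypothesis $N \geq 3$ cannot be removed.
We do not treat the case $N=2$.

\section{Preliminaries}
We work in one of two cases, orthogonal or symplectic,
and all classical Lie algebras below are of the chosen kind.
Unless otherwise stated, $N \geq 3$ and $n = [N/2]$.

\subsection{Classical Lie algebras}\label{sec.Lie}
Let $V = \C^N$, with orthonormal basis $v_1, \dots, v_N$ for the standard hermitian form,
and with matrix units $e_{ij}$.
Put $i' = N+1-i$.
Set $\theta_i = -1$ if we are in the symplectic case and $i > N/2$, and $\theta_i = 1$ otherwise.
The transposition with respect to the bilinear form $(v_i,v_j) = \theta_i\delta_{i'j}$
is given by $e_{ij}^t = \theta_i\theta_j e_{j'i'}$,
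and $\g_N$ is spanned by the elements $f_{ij} = e_{ij}-e_{ij}^t$.
\par

We use the same notation, with indices $a,b$, for $U = \C^M$ and $\h = \g_M$.
Write $M = 2m+\delta$ with $\delta \in \{0,1\}$.
A weight $\tau$ of $\h$ is identified with $(\tau(f_{11}), \dots, \tau(f_{mm})) \in \C^m$,
and $\pair{\cdot,\cdot}$ denotes the standard bilinear form on weights.
The $f_{ab}$ with $a<b$ span the positive root spaces, and $\rho$ is the half sum of the positive roots.
A dominant weight satisfies
\[
\tau_1 \geq \dots \geq \tau_{m-1} \geq |\tau_m|,
\]
and $\tau_m \geq 0$ unless $\h = \oo_{2m}$.
Let $E_\tau$ be the irreducible finite-dimensional module with highest weight $\tau$.
The Casimir element $C = \half{1}\sum_{a,b} f_{ab}f_{ba}$ acts on it by $c(\tau) = \pair{\tau,\tau+2\rho}$.
In particular,
\begin{equation}\label{cas}
c(\sigma+\varpi) = c(\sigma)+c(\varpi)+2\pair{\sigma,\varpi}.
\end{equation}
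If $E_\tau \subset E_\sigma \otimes E_\varpi$,
then $\tau-\sigma$ is a weight of $E_\varpi$, and $c(\tau) \leq c(\sigma+\varpi)$.

\subsection{Representations of twisted Yangians}\label{sec.Y}
We follow \cite{M1}, except that our indices run from $1$ to $N$.
Let $T(u) = \sum_{i,j} e_{ij} \otimes t_{ij}(u)$ be the generating matrix of $\Y(\gl_N)$.
The \emph{twisted Yangian} $\Y(\g_N)$ is the subalgebra generated by the coefficients of
\[
S(u) = \sum_{i,j} e_{ij} \otimes s_{ij}(u) = T(u)T^t(-u).
\]
It contains $\UU(\g_N)$, with $s_{ij}(u) = \delta_{ij}+f_{ij}u^{-1}+\cdots$.
Taking the trace of the symmetry relation
$S^t(-u) = S(u) \pm (S(u)-S(-u))/2u$ (\cite[(1.16)]{M1}), we see that
\begin{equation}\label{even}
\textstyle\sum_i s_{ii}(u) \text{ is an even series.}
\end{equation}
\par

All $\Y(\g_N)$-modules in this paper are finite-dimensional.
For a series of operators $Z(u) = \sum_r Z_r u^{-r}$,
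we write $Z^\dagger(u) = \sum_r Z_r^\dagger u^{-r}$, where $\dagger$ is the adjoint.

\begin{defi}\label{def.unitary}
A $\Y(\g_N)$-module $W$ is \emph{unitary}
if it has a positive definite hermitian form such that
\begin{equation}\label{unitary}
S^\dagger(-u-\half{N})\,S(u) = \kappa(u)
\end{equation}
on $V \otimes W$ for some scalar series $\kappa(u)$.
\end{defi}

Since $-u-\half{N} = \overline{u}$ when $\re(u) = -N/4$,
this agrees with the definition in the introduction if $S(u)$ is rational.
The shift comes from the algebra itself:
up to a central factor, $S(u) \mapsto S(-u-\half{N})^{-1}$
is an automorphism of $\Y(\g_N)$ (\cite[Proposition 1.1]{M1}).
\par

For fixed $\kappa(u)$, the condition \eqref{unitary} is linear in the hermitian form,
and it is inherited by submodules.
Unitarity is also preserved by the automorphisms
\[
S(u) \mapsto \chi(u)\, r S(u) r^{-1},
\]
where $\chi(u)$ is an even series with constant term $1$,
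and $r$ is a unitary matrix preserving the bilinear form on $V$.
We refer to them as \emph{twists}.
\par

A \emph{parameter} is a triple $p = (\delta,\mu,\nu)$, where
\begin{itemize}
\item
$\delta \in \{0,1\}$, with $\delta = 0$ in the symplectic case;
\item
$\mu \in (\half{N}+\Z)^m$ for some $m \geq 0$, with $\half{N}-1 \geq \mu_1 \geq \dots \geq \mu_m \geq 0$;
\item
$\nu \in \C^m$.
\end{itemize}
We set
\[
\lambda = \frac{\mu+\nu}{2}, \qquad
d_a = \half{N}-\mu_a \in \{1, \dots, n\}, \qquad
Q_d(u) = \prod_{d_a = d}(u+\lambda_a).
\]
Every $n$-tuple of monic polynomials arises in this way.
\par

Let $\Sigma_0 = \C$ if $\delta=0$.
If $\delta=1$, let $\Sigma_0$ be the spin module of $\oo_N$,
which for even $N$ means the sum of the two half-spin modules.
The \emph{standard module} is
\[
W(p) = \Lambda^{d_1}V \otimes \dots \otimes \Lambda^{d_m}V \otimes \Sigma_0,
\]
on which $\Y(\g_N)$ acts by
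\begin{equation}\label{standard}
S(u) = T_1(u) \cdots T_m(u)\, S_0(u)\, T_m^t(-u) \cdots T_1^t(-u)
\end{equation}
(see \cite[(1.23), (1.31)]{M1}). Here,
\[
T_a(u) = 1+\frac{\sE_a}{u-\lambda_a-\half{1}}, \qquad
S_0(u) = 1+\frac{\sum_{i,j} e_{ij} \otimes f_{ij}|_{\Sigma_0}}{u+\half{1}},
\]
and $\sE_a = \sum_{i,j} e_{ij} \otimes e_{ij}$ acts on $V$ and on the $a$-th factor.
\par

Let $\xi_0 \in \Sigma_0$ be a nonzero vector, of weight $(\half{1},\dots,\half{1})$ if $\delta=1$, and put
\begin{equation}\label{xi}
\xi = \bigotimes_{a=1}^m (v_1 \wedge \dots \wedge v_{d_a}) \otimes \xi_0.
\end{equation}
Its $\g_N$-weight depends only on $(\delta,\mu)$.
This is the lexicographically largest weight of $W(p)$, and it has multiplicity one.
By \cite[Proposition 4.2.11]{M2}, we have $s_{ij}(u)\xi = 0$ for $i<j$,
and $s_{j'j'}(u)\xi = h_j(u)\xi$ for $j \leq j'$, where
\begin{equation}\label{hw}
h_j(u) = \left(\frac{u}{u+\half{1}}\right)^{\delta}
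\prod_{d=j}^n \frac{Q_d(u-\half{1})}{Q_d(u+\half{1})} \qquad (1 \leq j \leq n),
\end{equation}
and $h_{n+1}(u) = 1$ if $N$ is odd.
We denote by $L(p) = L(\delta;Q_1,\dots,Q_n)$ the unique irreducible quotient of $\Y(\g_N)\xi$.
In this notation, Molev's classification gives the following.

\begin{thm}[{\cite[Theorems 4.8, 5.9, 6.7]{M1}}]\label{Molev}
Every irreducible finite-dimensional $\Y(\g_N)$-module is a twist of $L(p)$ for some parameter $p$.
\end{thm}

We will need to recover the parameter from the highest weight.

\begin{lem}\label{recover}
Let $p = (\delta,\mu,\nu)$ and $p' = (\delta,\mu,\nu')$ be parameters.
Suppose that their highest weights satisfy $h_j(u) = \chi(u)h'_j(u)$ for all $j$, with $\chi(u)$ even.
Then $\lambda'$ is obtained from $\lambda$ by a permutation and sign changes.
\end{lem}
\begin{proof}
A monic polynomial $P$ is determined by $P(u+\half{1})/P(u-\half{1})$.
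Hence the ratios $h_{j+1}/h_j$ determine $Q_1, \dots, Q_{n-1}$, and also $Q_n$ if $N$ is odd.
If $N$ is even, then $h_n(-u)/h_n(u)$ determines $Q_n(u)Q_n(-u)$.
\end{proof}

\subsection{Representations of complex classical groups}\label{sec.HC}
Let $G_M$ be $\Spin_M(\C)$ or $\Sp_M(\C)$, viewed as a real group.
For $M \leq 1$, we take it to be trivial.
Let $K$ be the maximal compact subgroup whose Lie algebra consists of the skew-hermitian matrices in $\h$.
The complexified Lie algebra of $G_M$ is $\h \oplus \h$, and that of $K$ is the diagonal.
For $y \in \h$, we write $y^\lf = (y,0)$ and $y^\rt = (0,y)$.
A \emph{Harish-Chandra module} is a finitely generated $(\h \oplus \h,K)$-module $X$
whose $E_\tau$-isotypic components $X(\tau)$ are finite-dimensional.
If $X(\tau) \not= 0$, we call $\tau$ a $K$-type of $X$.
\par

The \emph{hermitian dual} $X^h$ of $X$ comes with a non-degenerate sesquilinear pairing
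$X \times X^h \rightarrow \C$ for which $f_{ab}^\lf$ and $f_{ba}^\rt$ are adjoint to each other.
An irreducible $X$ is \emph{hermitian} if $X \cong X^h$.
It then has a non-degenerate invariant hermitian form, unique up to a real scalar,
and it is \emph{unitary} if this form is definite.
\par

For an integral weight $\mu$ and $\nu \in \C^m$,
let $I(\mu,\nu)$ be the Harish-Chandra module of the normalized principal series
induced from the upper triangular Borel subgroup.
Put $\lambda = (\mu+\nu)/2$.
The evaluation at the identity $\ev \colon I(\mu,\nu) \rightarrow \C$ satisfies
\begin{equation}\label{ev}
\ev \circ f_{ab}^\lf = \ev \circ f_{ba}^\rt = 0 \quad (a<b), \qquad
\ev \circ f_{aa}^\lf = (\lambda+\rho)(f_{aa})\,\ev.
\end{equation}
By Frobenius reciprocity, for any finite-dimensional $K$-module $Z$,
it induces an isomorphism from $(I(\mu,\nu) \otimes Z)^K$ onto the weight space $Z_{-\mu}$.

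\begin{thm}[Zhelobenko, see \cite{D}]
Let $\mu$ be dominant.
The module $I(\mu,\nu)$ has finite length and contains $E_\mu$ exactly once.
Let $J(\mu,\nu)$ be its irreducible subquotient containing $E_\mu$.
\begin{enumerate}
\item
Every irreducible Harish-Chandra module is isomorphic to some $J(\mu,\nu)$.
\item
The infinitesimal character of $J(\mu,\nu)$ for $\h^\lf$ is $\lambda$.
\item
We have $J(\mu,\nu)^h \cong J(\mu,-\overline{\nu})$.
\end{enumerate}
\end{thm}

We call $\mu$ the \emph{lowest $K$-type} of $J(\mu,\nu)$,
and we always normalize an invariant form to be positive on it.
The \emph{level} of a weight $\tau$ is $\ell(\tau) = \max_a|\tau_a|$.
All coordinates of all $K$-types of $J(\mu,\nu)$ lie in $\ell(\mu)+\Z$.

\subsection{Two Casimir operators}\label{sec.A}
Let $X$ be a Harish-Chandra module.
Let $E$ be a finite-dimensional $K$-module, with an invariant inner product,
on which $C$ acts by a scalar $c_E$.
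We regard $E \otimes X$ as a Harish-Chandra module by letting $\h^\lf$ act on both factors, and $\h^\rt$ on $X$ only.
Define operators on $E \otimes X$ by
\[
A^\lf = \frac{c_E}{2}+\frac{1}{2}\sum_{a,b} f_{ab} \otimes f_{ba}^\lf, \qquad
A^\rt = \frac{c_E}{2}+\frac{1}{2}\sum_{a,b} f_{ab} \otimes f_{ba}^\rt.
\]
Both commute with $K$. They have the following properties.
\begin{enumerate}
\item[(A1)]
The operator $A^\rt$ on $E \otimes X$ is the adjoint of $A^\lf$ on $E \otimes X^h$.
\item[(A2)]
If $C^\lf$ acts on $X$ by a scalar $c_X$, then it acts on $E \otimes X$ by $c_X+2A^\lf$.
In particular, $A^\lf$ is then an endomorphism of the Harish-Chandra module $E \otimes X$.
\item[(A3)]
On the $E_\sigma$-isotypic part of $E \otimes X(\tau)$, we have
$A^\lf+A^\rt = \half{1}(c(\sigma)-c(\tau)+c_E)$.
\end{enumerate}
Indeed, (A1) is clear, and (A2), (A3) follow by expanding the Casimir elements
of $\h^\lf$ and of $K$ on a tensor product.

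\subsection{A method for proving positivity}
We will use Lyapunov's stability theorem in the following form (cf.~\cite{OS}).

\begin{lem}\label{Lyapunov}
Let $H$ be a finite-dimensional space with a non-degenerate hermitian form $\pair{\cdot,\cdot}$.
Let $B \in \End(H)$ satisfy $\pair{(B+B^\dagger)w,w} \geq 0$ for all $w \in H$.
\begin{enumerate}
\item
If the form is positive definite, then every eigenvalue of $B$ has non-negative real part.
\item
If every eigenvalue of $B$ has positive real part, then the form is positive definite.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply the hypothesis to an eigenvector.
For (2), put $w_s = e^{-sB}w$.
The derivative of $\pair{w_s,w_s}$ is $-\pair{(B+B^\dagger)w_s,w_s} \leq 0$,
and $w_s \to 0$ as $s \to +\infty$.
Hence $\pair{w,w} \geq 0$.
A non-degenerate semi-definite form is definite.
\end{proof}

\section{Main Theorem}

\subsection{Statement}
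By Theorem \ref{Molev}, the unitary dual of $\Y(\g_N)$ is described by the following result.

\begin{thm}\label{main}
Let $N \geq 3$, let $p = (\delta,\mu,\nu)$ be a parameter, and set $M = 2m+\delta$.
Then the $\Y(\g_N)$-module $L(p)$ is unitary
if and only if the Harish-Chandra module $J(\mu,\nu)$ of $G_M$ is unitary.
\end{thm}

The ``only if'' part rests on the next statement, which concerns $G_M$ alone.

\begin{thm}\label{level}
Suppose that $m \geq 1$.
Let $X$ be an irreducible hermitian Harish-Chandra module of $G_M$ whose lowest $K$-type has level $l$.
If the invariant form is positive definite on $X(\tau)$ whenever $\ell(\tau) \leq \max\{l+1,2\}$,
then $X$ is unitary.
\end{thm}

In this section, we reduce Theorem \ref{main} to Theorem \ref{level}.
The latter will be proven in Section \ref{sec.level}.

\subsection{The functor $\FF$}\label{sec.F}
Let $\Cl$ be the Clifford algebra of $U \otimes V$.
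It is generated by $\psi_{ai}$ for $1 \leq a \leq M$ and $1 \leq i \leq N$, subject to
\[
\psi_{ai}\psi_{bj}^*+\psi_{bj}^*\psi_{ai} = \delta_{ab}\delta_{ij},
\qquad\text{where}\quad \psi_{ai}^* = \theta_a\theta_i\psi_{a'i'}.
\]
Fix a simple $\Cl$-module $\Sigma$, with an inner product for which $\psi_{ai}^*$ is the adjoint of $\psi_{ai}$.
It is a unitary $K$-module, on which $f_{ab} \in \h$ acts by
\begin{equation}\label{fSigma}
f_{ab}^\Sigma = \sum_i \psi_{ai}^*\psi_{bi}-\half{N}\delta_{ab}.
\end{equation}
For fixed $i$, the elements $\psi_{ai}^*$ transform under $\h$ as the standard basis of $U$.
Hence, letting $K$ act trivially on $V$, the operator
\[
\Psi = \sum_{a,i} e_{ai} \otimes \psi_{ai} \colon V \otimes \Sigma \rightarrow U \otimes \Sigma
\]
and its adjoint $\Psi^\dagger$ are $K$-equivariant.
\par

For a Harish-Chandra module $X$, we set
\[
\FF(X) = (X \otimes \Sigma)^K = \bigoplus_\tau (X(\tau) \otimes \Sigma)^K.
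\]
This is an exact functor to finite-dimensional modules over the algebra
$\RR = (\UU(\h^\lf) \otimes \Cl)^K$.
Taking $E = U$ in Section \ref{sec.A}, we define a series of operators on $V \otimes \FF(X)$ by
\[
\sS_X(u) = 1+\Psi^\dagger (u-A^\lf)^{-1}\Psi
= 1+\sum_{r \geq 0} \Psi^\dagger (A^\lf)^r\, \Psi\, u^{-r-1}.
\]
Its matrix coefficients are given by elements of $\RR$ which do not depend on $X$.
For even $M$, this is the homomorphism of \cite{KN1,KN2}, up to conventions.
\par

The pairing of $X$ with $X^h$ and the inner product of $\Sigma$
give a non-degenerate sesquilinear pairing of $\FF(X)$ with $\FF(X^h)$.
We call it the \emph{canonical pairing}.

\begin{prop}\label{Livsic}
With respect to the canonical pairing, we have
\[
\sS_{X^h}^\dagger(-u-\half{N})\,\sS_X(u) = 1.
\]
\end{prop}
\begin{proof}
When the first factor acts on $U$, we have
$\half{1}\sum f_{ab} \otimes f_{ba} = \sum e_{ab} \otimes f_{ba}$.
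By \eqref{fSigma},
\[
\Psi\Psi^\dagger = \half{N}-\sum_{a,b} e_{ab} \otimes f_{ba}^\Sigma.
\]
The operator $\Psi$ maps $V \otimes \FF(X)$ into $(U \otimes X \otimes \Sigma)^K$, and on this space
\begin{equation}\label{inv}
f_{ba}^U+f_{ba}^\lf+f_{ba}^\rt+f_{ba}^\Sigma = 0.
\end{equation}
Multiplying by $e_{ab}$ and summing over $a,b$, we obtain
$\Psi\Psi^\dagger = \half{N}+A^\lf+A^\rt$ on the same space.
Put $v = -u-\half{N}$.
By (A1), we have $\sS_{X^h}^\dagger(v) = 1+\Psi^\dagger(v-A^\rt)^{-1}\Psi$. Therefore
\[
\sS_{X^h}^\dagger(v)\sS_X(u)-1
= \Psi^\dagger(v-A^\rt)^{-1}
\left[(u-A^\lf)+(v-A^\rt)+\Psi\Psi^\dagger\right]
(u-A^\lf)^{-1}\Psi,
\]
and the bracket vanishes.
\end{proof}

\subsection{Principal series}
We identify $\Sigma$ with $(\Lambda V)^{\otimes m} \otimes \Sigma_0$ in the usual way.
For $a \leq m$, the operator $\psi_{ai}^*\psi_{aj}$ acts as $e_{ij}$ on the $a$-th factor.
If $\delta=1$, then $\psi_{m+1,i}^*\psi_{m+1,j}-\half{1}\delta_{ij}$ acts as $f_{ij}$ on $\Sigma_0$.
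By \eqref{fSigma}, for a parameter $p = (\delta,\mu,\nu)$,
the weight space $\Sigma_{-\mu}$ is the space of $W(p)$.
Set
\[
\varphi_p(u) = \left(\frac{u+\half{1}}{u}\right)^\delta
\prod_{a=1}^m \frac{u+\lambda_a+\half{1}}{u+\lambda_a-\half{1}}.
\]
Since $d_a \geq 1$ for all $a$, the formula \eqref{hw} shows that
\begin{equation}\label{normal}
\varphi_p(u)h_1(u) = 1.
\end{equation}
The following is the analogue for principal series of a result on Verma modules in \cite{KN1}.

\begin{prop}\label{PS}
Put $I = I(\mu,\nu)$.
The isomorphism $\ev \colon \FF(I) \rightarrow \Sigma_{-\mu} = W(p)$
carries $\sS_I(u)$ to $\varphi_p(u)S(u)$.
\end{prop}
\begin{proof}
Let $w \in (U \otimes I \otimes \Sigma)^K$.
We compute $\ev(f_{ba}^\lf w)$ from \eqref{ev} if $a \geq b$,
and from \eqref{ev} and \eqref{inv} if $a<b$.
This gives $\ev(A^\lf w) = B\,\ev(w)$, where $B$ is the operator on $U \otimes \Sigma$ defined by
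\[
B = \frac{c_U}{2}+\sum_a (\lambda+\rho)(f_{aa})\,e_{aa}
-\sum_{a<b} e_{ab}f_{ba}^U-\sum_{a<b} e_{ab} \otimes f_{ba}^\Sigma.
\]
Let $\theta=1$ in the orthogonal case and $\theta=-1$ in the symplectic case.
Then $c_U = M-\theta$, and $\rho_a = \half{1}(M-\theta+1)-a$ for $a \leq m$.
The matrix $\sum_{a<b} e_{ab}f_{ba}^U$ is diagonal.
Its $a$-th entry is $M-a-\theta$ if $a \leq m$, and $M-a$ otherwise.
Hence $B$ is upper triangular, with scalar diagonal entries
\[
\alpha_a = \half{1}+\lambda_a, \quad \alpha_{a'} = \half{1}-\lambda_a \quad (a \leq m),
\qquad \alpha_{m+1} = 0 \quad (\text{if } \delta=1).
\]
Let $\Psi_a \colon V \otimes \Sigma \rightarrow \Sigma$ be the $a$-th row of $\Psi$.
For $a<b$, the $(a,b)$-entry of $B$ is $-f_{ba}^\Sigma = \Psi_a\Psi_b^\dagger$.
Expanding the inverse of a triangular matrix, we find that
\[
1+\Psi^\dagger(u-B)^{-1}\Psi
= \sum_{r \geq 0}\ \sum_{a_1<\dots<a_r}
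\frac{\Psi_{a_1}^\dagger\Psi_{a_1}}{u-\alpha_{a_1}} \cdots \frac{\Psi_{a_r}^\dagger\Psi_{a_r}}{u-\alpha_{a_r}}
= \prod_{a=1}^{M}\left(1+\frac{\Psi_a^\dagger\Psi_a}{u-\alpha_a}\right),
\]
where the factors are ordered from left to right.
\par

For $a \leq m$, we have $\Psi_a^\dagger\Psi_a = \sE_a$ and $\Psi_{a'}^\dagger\Psi_{a'} = 1-\sE_a^t$.
So the $a$-th and the $a'$-th factors are
\[
T_a(u) \qquad\text{and}\qquad \frac{u+\lambda_a+\half{1}}{u+\lambda_a-\half{1}}\,T_a^t(-u).
\]
If $\delta=1$, the middle factor is $u^{-1}(u+\half{1})S_0(u)$.
It remains to compare with \eqref{standard}.
\end{proof}

We also need to know the $K$-types of $\Sigma$. This is a part of skew Howe duality \cite{H}.

\begin{lem}\label{Ktypes}
Let $\tau \in (\half{N}+\Z)^m$ be dominant with $\ell(\tau) \leq \half{N}$.
Then $E_\tau^*$ occurs in $\Sigma$.
If $\tau_m \geq 0$, then the vector \eqref{xi} with $d_a = \half{N}-\tau_a$ generates a copy of $E_\tau^*$.
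\end{lem}
\begin{proof}
Suppose that $\tau_m \geq 0$, so that $0 \leq d_1 \leq \dots \leq d_m \leq n$.
The negative root spaces of $\h$ are spanned by the $f_{ab}$ with $a>b$ and $b \leq m$.
For such $a,b$, we have $\psi_{bi}\xi = 0$ if $i>d_b$, and $\psi_{ai}^*\xi = 0$ if $i \leq d_b$.
Since $\psi_{ai}^*$ and $\psi_{bi}$ anticommute, we get $f_{ab}^\Sigma\xi = 0$.
Thus $\xi$ is a lowest weight vector of weight $-\tau$.
\par

If $\tau_m<0$, then $\h = \oo_{2m}$.
In this case $\Sigma$ is the only simple $\Cl$-module,
so that its set of $K$-types is stable under the full orthogonal group of $U$.
This reduces the claim to the previous case.
\end{proof}

\subsection{Irreducible modules}\label{sec.irr}
The first lemma is a standard fact, going back to Harish-Chandra and to \cite{LM}.

\begin{lem}\label{simple}
Let $X$ and $X'$ be irreducible Harish-Chandra modules with $\FF(X) \not= 0$.
Then $\FF(X)$ is a simple $\RR$-module.
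If $\FF(X) \cong \FF(X')$ as $\RR$-modules, then $X \cong X'$.
\end{lem}
\begin{proof}
Let $\mathfrak{k}$ be the diagonal of $\h \oplus \h$.
We have $\FF = \Hom(P,-)$ for the projective $(\h \oplus \h,K)$-module
\[
P = \UU(\h \oplus \h) \otimes_{\UU(\mathfrak{k})} \Sigma^* \cong \UU(\h^\lf) \otimes \Sigma^*.
\]
Since $\Cl$ surjects onto $\End(\Sigma)$, every endomorphism of $P$ acts on $\FF$ as an element of $\RR$.
Hence, by projectivity, any surjection $w \colon P \rightarrow Y$ generates $\FF(Y)$ over $\RR$.
Taking $Y=X$, we obtain the first assertion.
Let $\Theta \colon \FF(X) \rightarrow \FF(X')$ be an isomorphism, and let $0 \not= w \in \FF(X)$.
If $X \not\cong X'$, then $(w,\Theta w) \colon P \rightarrow X \oplus X'$ is surjective,
so that it generates $\FF(X) \oplus \FF(X')$.
This is impossible since it lies in the graph of $\Theta$.
\end{proof}

Let $\Gamma$ be the full isometry group of the bilinear form on $U$.
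It acts on $\UU(\h^\lf) \otimes \Cl$ by automorphisms.
Let $\BB \subset \RR$ be the subalgebra of $\Gamma$-invariants.
For even $M$, the next lemma and its proof are in \cite[Section 4.3]{KN2}.

\begin{lem}\label{generate}
The algebra $\BB$ is generated by $\UU(\h^\lf)^\Gamma$ and the matrix coefficients of $\sS(u)$.
\end{lem}
\begin{proof}
For the filtration by degree,
the graded algebra of $\BB$ is $(\mathrm{Sym}(\h) \otimes \Lambda(U \otimes V))^\Gamma$.
Let $F$ be the matrix with entries $F_{ab} = f_{ba} \in \mathrm{Sym}(\h)$.
Since $\h$ is a summand of $U \otimes U$, the first fundamental theorem of invariant theory shows that
the invariants are spanned by complete contractions.
Such a contraction is a product of closed chains $\mathrm{tr}(F^r)$
and open chains $\sum_{a,b}\psi_{ai}^*(F^r)_{ab}\psi_{bj}$.
These are the top degree terms of elements of $\UU(\h^\lf)^\Gamma$,
and of the entries of $\Psi^\dagger(A^\lf)^r\Psi$, respectively.
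\end{proof}

In the symplectic case, or if $M=0$, we have $\RR = \BB$, and we set $g=1$ and $r=1$.
Otherwise, the elements $\psi_{a1}+\psi_{aN}$ for $1 \leq a \leq M$ generate a copy of the Clifford algebra of $U$.
Let $g$ be its volume element, normalized so that $g = g^\dagger = g^{-1}$.
Let $r$ be the reflection of $V$ along $v_1+v_N$. It is unitary and preserves the bilinear form.
The group $\Gamma$ acts on $g$ by the determinant,
and conjugation by $g$ acts on the generating space $U \otimes V$ of $\Cl$ by $(-1)^M(1 \otimes r)$.
Hence, in all cases,
\begin{equation}\label{g}
\RR = \BB+g\BB, \qquad g\BB g = \BB, \qquad g\,\sS(u)\,g = r\,\sS(u)\,r.
\end{equation}

\begin{prop}\label{FJ}
Let $p = (\delta,\mu,\nu)$ be a parameter, and put $J = J(\mu,\nu)$.
Then $S(u) = \varphi_p(u)^{-1}\sS_J(u)$ makes $\FF(J)$ a $\Y(\g_N)$-module, which is a subquotient of $W(p)$.
It has a submodule $L \cong L(p)$ such that $\FF(J) = L$ or $\FF(J) = L \oplus gL$.
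\end{prop}
\begin{proof}
The first assertion follows from Proposition \ref{PS} and the exactness of $\FF$.
By Lemma \ref{Ktypes}, the vector $\ev^{-1}(\xi)$ belongs to the summand of $\FF(I(\mu,\nu))$
attached to the $K$-type $\mu$.
Hence it defines a nonzero vector of $\FF(J)$, which we still denote by $\xi$.
\par

The algebra $\UU(\h^\lf)^\Gamma$ acts on $J$ by scalars.
So by Lemma \ref{generate}, the $\Y(\g_N)$-submodules of $\FF(J)$ are its $\BB$-submodules.
Let $L$ be any simple one.
By \eqref{g} and Lemma \ref{simple}, the subspace $gL$ is also a simple submodule, and $\FF(J) = L+gL$.
In particular, $\FF(J)$ is semisimple.
The submodule $\Y(\g_N)\xi$ has $L(p)$ as its unique irreducible quotient, so it is isomorphic to $L(p)$.
We take it as $L$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $J = J(\mu,\nu)$, and let $L \subset \FF(J)$ be as in Proposition \ref{FJ}.
If $J$ is unitary, then the canonical pairing is an inner product on $\FF(J)$.
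By Proposition \ref{Livsic}, the module $\FF(J)$ is unitary, and hence so is $L$.
\par

Conversely, suppose that $L$ is unitary. We may assume that $m \geq 1$.
We first construct an inner product $(\cdot\,|\,\cdot)$ on $\FF(J)$
which satisfies \eqref{unitary} and for which $g$ is self-adjoint.
By the last identity in \eqref{g}, the transport by $g$ of the given inner product on $L$
is an inner product on $gL$ which satisfies \eqref{unitary} with the same $\kappa(u)$.
If $\FF(J) = L \oplus gL$, we take the orthogonal sum of the two inner products.
If $\FF(J) = L = gL$, we add them.
\par

Next, we show that $J$ is hermitian.
Put $p' = (\delta,\mu,-\overline{\nu})$ and $J' = J(\mu,-\overline{\nu}) = J^h$.
Define a linear isomorphism $\Theta \colon \FF(J) \rightarrow \FF(J')$ by
\[
\pair{w_1,\Theta w_2} = (w_1\,|\,w_2),
\]
where the left-hand side is the canonical pairing.
It commutes with $g$, since $g$ is self-adjoint for both sides.
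For an operator $Z$ on $\FF(J)$, the adjoint of $\Theta Z\Theta^{-1}$ for the canonical pairing
is the adjoint of $Z$ for $(\cdot\,|\,\cdot)$.
So by \eqref{unitary} and Proposition \ref{Livsic},
both $(\Theta\sS_J\Theta^{-1})^\dagger(-u-\half{N})$ and $\sS_{J'}^\dagger(-u-\half{N})$
are scalar multiples of $\sS_J(u)^{-1}$.
It follows that
\[
\Theta\, \varphi_p(u)^{-1}\sS_J(u)\, \Theta^{-1} = \chi(u)\, \varphi_{p'}(u)^{-1}\sS_{J'}(u)
\]
for some scalar series $\chi(u)$ with constant term $1$.
By \eqref{even}, this series is even.
In particular, $\Theta$ commutes with $\g_N$.
The highest vectors of $\FF(J)$ and $\FF(J')$ have the same $\g_N$-weight, which has multiplicity one,
so $\Theta$ sends the first to a multiple of the second.
Hence $h_j(u) = \chi(u)h_j'(u)$ for all $j$. We draw two conclusions.
\begin{itemize}
\item
By \eqref{normal}, we have $\chi = \varphi_{p'}/\varphi_p$,
so that $\Theta\,\sS_J(u)\,\Theta^{-1} = \sS_{J'}(u)$.
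\item
The algebra $\UU(\h^\lf)^\Gamma$ acts on $J$ and on $J'$ by the same character.
This follows from Lemma \ref{recover}, since the Harish-Chandra images of its elements
are invariant under all permutations and sign changes.
\end{itemize}
By Lemma \ref{generate} and \eqref{g}, the map $\Theta$ is $\RR$-linear.
Lemma \ref{simple} now gives $J \cong J^h$.
\par

Finally, we identify $J'$ with $J$ by means of the invariant form.
Then $\Theta$ is an endomorphism of the simple $\RR$-module $\FF(J)$, hence a scalar.
So the canonical form on $\FF(J) = \bigoplus_\tau (J(\tau) \otimes \Sigma)^K$ is definite.
It is positive, since it is positive on the summand $\tau=\mu$.
By Lemma \ref{Ktypes}, the form of $J$ is positive definite on $J(\tau)$ whenever $\ell(\tau) \leq \half{N}$.
\par

Now $\ell(\mu)+1 \leq \half{N}$ by the definition of a parameter.
Also, a $K$-type of $J$ of level at most $2$ has level at most $\half{N}$.
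This is clear if $N \geq 4$, and for $N=3$ it holds since the levels lie in $\half{1}+\Z$.
Therefore $J$ is unitary by Theorem \ref{level}.
\qed

\section{$K$-types of small level}\label{sec.level}
Here we prove Theorem \ref{level}.
Throughout this section, $m \geq 1$,
and $X$ is an irreducible hermitian Harish-Chandra module of $G_M$ with lowest $K$-type $\mu$.
We put $l = \ell(\mu)$.
We say that a dominant weight $\tau$ is \emph{positive} if the form is positive definite on $X(\tau)$.
This includes the case $X(\tau)=0$.

\subsection{Columns and profiles}
A \emph{column of height $k$} is a dominant weight with exactly $k$ nonzero coordinates, all equal to $\pm1$.
For $1 \leq k \leq m$, it is $(1^k,0^{m-k})$,
except that $(1^{m-1},-1)$ is a second column of height $m$ when $\h = \oo_{2m}$.
If $\varpi$ is a column of height $k$, then $E_\varpi \subset \Lambda^kU$. Moreover,
\begin{itemize}
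\item
every weight of $E_\varpi$ has at most $k$ nonzero coordinates, all equal to $\pm1$;
\item
$E_\varpi^* \cong E_{\varpi'}$ for a column $\varpi'$ of height $k$;
\item
$c(\varpi)$ depends only on $k$.
\end{itemize}
The \emph{profile} of a dominant weight $\tau$ is the pair
\[
\prof(\tau) = \big(\ell(\tau),\ \#\{a \;|\; |\tau_a| = \ell(\tau)\}\big).
\]
We order profiles lexicographically.
Since $|\tau_1| \geq \dots \geq |\tau_m|$, the coordinates counted here are the first ones.

\subsection{From signs to eigenvalues, and back}
The following observation drives the induction.

\begin{lem}\label{key}
Let $\sigma$ be a dominant weight and let $\varpi$ be a column.
Put $H = (E_\varpi^* \otimes X)(\sigma)$.
Assume that every $\tau \not= \sigma+\varpi$ with $E_\tau \subset E_\sigma \otimes E_\varpi$ is positive.
\begin{enumerate}
\item
If $\sigma+\varpi$ is positive,
then every eigenvalue $z$ of $A^\lf$ on $H$ satisfies $2\re(z)+\pair{\sigma,\varpi} \geq 0$.
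\item
If every eigenvalue $z$ of $A^\lf$ on $H$ satisfies $2\re(z)+\pair{\sigma,\varpi} > 0$,
then $\sigma+\varpi$ is positive.
\end{enumerate}
\end{lem}
\begin{proof}
The space $H$ is the orthogonal sum of the subspaces $H_\tau = (E_\varpi^* \otimes X(\tau))(\sigma)$,
where $E_\tau \subset E_\sigma \otimes E_\varpi$.
As a hermitian space, $H_\tau$ is the tensor product of $\Hom_K(E_\tau,X)$
with the nonzero positive definite space $(E_\varpi^* \otimes E_\tau)(\sigma)$.
So it is non-degenerate, and it is positive definite if and only if $\tau$ is positive.
\par

Put $B = A^\lf+\half{1}\pair{\sigma,\varpi}$.
By (A1), (A3) and \eqref{cas}, the operator $B+B^\dagger$ acts on $H_\tau$ by the scalar
\[
\half{1}\big(c(\sigma+\varpi)-c(\tau)\big).
\]
This scalar is non-negative, and it vanishes for $\tau = \sigma+\varpi$,
which is the only summand whose sign is not assumed.
Hence $\pair{(B+B^\dagger)w,w} \geq 0$ for all $w \in H$, and Lemma \ref{Lyapunov} applies.
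\end{proof}

\subsection{Inequalities for eigenvalues}
To apply Lemma \ref{key} (2), we bound the spectrum of $A^\lf$ on the whole of $E_\varpi^* \otimes X$.

\begin{prop}\label{bound}
Let $1 \leq k \leq m$, and let $t \in l+\Z$ satisfy $t \geq l+2$ and $t>2$.
Assume that every $\tau$ with $\prof(\tau)<(t,k)$ is positive.
Then for every column $\varpi$ of height $k$, and every eigenvalue $z$ of $A^\lf$ on $E_\varpi^* \otimes X$, we have
\[
2\re(z)+k(t-1) > 0.
\]
\end{prop}
\begin{proof}
The module $E_\varpi^* \otimes X$ is generated by $E_\varpi^* \otimes X(\mu)$,
hence by finitely many isotypic components.
By (A2), the operator $A^\lf$ is therefore annihilated by a nonzero polynomial.
So there are only finitely many pairs $(\varpi,z)$ as in the statement,
and it suffices to treat a pair for which $\re(z)$ is minimal.
Fix such a pair, and set
\[
Y = (E_\varpi^* \otimes X)/(A^\lf-z)(E_\varpi^* \otimes X).
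\]
This is a Harish-Chandra module.
A dominant weight $\eta$ is a $K$-type of $Y$
if and only if $z$ is an eigenvalue of $A^\lf$ on the finite-dimensional space $(E_\varpi^* \otimes X)(\eta)$.
In particular, $Y \not= 0$.
If $C^\lf$ acts on $X$ by $c_X$, then it acts on $Y$ by $c_X+2z$.
\par

Suppose first that $Y$ has a $K$-type $\eta$ with $\prof(\eta)<(t-1,k)$.
All coordinates of $\eta$ have absolute value at most $t-1$, with equality for fewer than $k$ of them.
Hence
\[
\pair{\eta,\varpi}<k(t-1),
\]
and every $\tau$ with $E_\tau \subset E_\eta \otimes E_\varpi$ satisfies $\prof(\tau)<(t,k)$.
All these $\tau$ are positive by assumption.
Lemma \ref{key} (1) gives $2\re(z)+\pair{\eta,\varpi} \geq 0$, and the assertion follows.
\par

It remains to rule out the case where every $K$-type $\eta$ of $Y$ satisfies $\prof(\eta) \geq (t-1,k)$.
Assume that we are in this case.
By adjunction, the quotient map $E_\varpi^* \otimes X \rightarrow Y$ gives a nonzero homomorphism
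\[
\iota \colon X \rightarrow E_\varpi \otimes Y,
\]
which is injective since $X$ is irreducible.
We compute the operators $A^\lf$ and $A^\rt$ of $E_\varpi \otimes Y$ on the nonzero subspace
\[
\iota(X(\mu)) \subset \bigoplus_\eta (E_\varpi \otimes Y(\eta))(\mu).
\]
By (A2), we have $c_X = (c_X+2z)+2A^\lf$ on $\iota(X)$. Thus $A^\lf = -z$ there.
\par

Let $\eta$ give a nonzero summand.
Then $E_\eta \subset E_\mu \otimes E_\varpi^*$, so that $\eta = \mu+\ep$ for a weight $\ep$ of $E_\varpi^*$.
Hence
\[
(t-1,k) \leq \prof(\eta) \leq (l+1,k) \leq (t-1,k),
\]
and equality holds throughout.
In particular $t = l+2$, and since $t>2$, we have $l>0$.
The equality $\prof(\eta) = (l+1,k)$ forces $|\mu_a| = l$ and $\ep_a = \mu_a/l$ for $a \leq k$,
and $\ep_a = 0$ for $a>k$.
So $\ep$ is a column of height $k$, with $c(\ep) = c(\varpi)$ and $\pair{\mu,\ep} = kl$.
By (A3) and \eqref{cas}, on this summand we have
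\[
A^\lf+A^\rt = \half{1}\big(c(\mu)-c(\mu+\ep)+c(\ep)\big) = -kl.
\]
We conclude that $A^\rt$ acts on $\iota(X(\mu))$ by $z-kl$.
\par

As an $\h^\rt$-module, $Y$ is a quotient of a direct sum of copies of $X$.
Hence $E_\varpi \otimes Y$ is a quotient of a direct sum of copies of $E_\varpi \otimes X$,
compatibly with the operators $A^\rt$.
On $E_\varpi \otimes X$, the operator $A^\rt$ is locally finite, since it preserves the isotypic components.
Therefore $z-kl$ is an eigenvalue of $A^\rt$ on some isotypic component of $E_\varpi \otimes X$.
By (A1), the number $\overline{z}-kl$ is an eigenvalue of $A^\lf$ on the same component.
But $E_\varpi \cong E_{\varpi'}^*$ for a column $\varpi'$ of height $k$, and $kl>0$.
This contradicts the minimality of $\re(z)$.
\end{proof}

\subsection{Proof of Theorem \ref{level}}
Suppose that $X$ satisfies the hypothesis of the theorem but is not unitary.
Choose a $K$-type $\tau$ which is not positive, with $\prof(\tau) = (t,k)$ minimal.
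Then $t \in l+\Z$ and $t>\max\{l+1,2\}$, so Proposition \ref{bound} applies to $(t,k)$.
\par

Define a column $\varpi$ of height $k$ by $\varpi_a = \tau_a/t$ for $a \leq k$, and put $\sigma = \tau-\varpi$.
Since $|\tau_a| \leq t-1$ for $a>k$, the weight $\sigma$ is dominant of level $t-1$.
Moreover, $\pair{\sigma,\varpi} = k(t-1)$.
\par

Let $E_{\tau'} \subset E_\sigma \otimes E_\varpi$, and write $\tau' = \sigma+\ep$ for a weight $\ep$ of $E_\varpi$.
We have $|\tau'_a| \leq t$, with equality only if $\ep_a$ is nonzero and has the sign of $\sigma_a$.
Hence $\prof(\tau') \leq (t,k)$.
If equality holds, then $|\tau'_a| = t$ for $a \leq k$, which forces $\ep = \varpi$ and $\tau' = \tau$.
By the minimality of $(t,k)$, every $\tau' \not= \tau$ is therefore positive.
\par

By Proposition \ref{bound}, every eigenvalue $z$ of $A^\lf$ on $(E_\varpi^* \otimes X)(\sigma)$
satisfies $2\re(z)+\pair{\sigma,\varpi}>0$.
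Lemma \ref{key} (2) now shows that $\tau$ is positive, contrary to its choice.
This proves Theorem \ref{level}, and with it Theorem \ref{main}.
\qed

\section{Remarks on the unitary dual}

\subsection{Two consequences}
A parameter for $\Y(\g_N)$ is also a parameter for $\Y(\g_{N+2})$,
with the same $J(\mu,\nu)$ and with each $d_a$ increased by one.
So Theorem \ref{main} has the following consequence.

\begin{cor}
Let $N \geq 3$.
The $\Y(\g_N)$-module $L(\delta;Q_1,\dots,Q_n)$ is unitary if and only if
the $\Y(\g_{N+2})$-module $L(\delta;1,Q_1,\dots,Q_n)$ is unitary.
\end{cor}

Definition \ref{def.unitary} is a condition on a single line.
Nevertheless, it controls the poles of the reflection matrix.

\begin{cor}
Let $N \geq 3$, and suppose that $L(p)$ is unitary.
Then the rational function $h_1(u)^{-1}S(u)$, with values in $\End(V \otimes L(p))$,
has no pole in the half-plane $\re(u) \leq -N/4$.
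For a suitable inner product, it is unitary on the boundary and has norm at most $1$ inside.
\end{cor}
\begin{proof}
By Theorem \ref{main}, the module $J = J(\mu,\nu)$ is unitary.
By \eqref{normal}, our function is a restriction of $\sS_J(u)$,
so its poles are eigenvalues $z$ of $A^\lf$ on $U \otimes J$.
If $m=0$, then $A^\lf = 0$.
Otherwise $U$ is a sum of modules $E_\varpi^*$ with $\varpi$ a column of height one,
and Proposition \ref{bound} with $(t,k) = (\half{N}+1,1)$ gives $\re(z)>-N/4$.
The rest follows from Proposition \ref{Livsic} and the maximum principle.
\end{proof}

\subsection{Some examples}
The parameters with $\nu$ purely imaginary correspond to the unitary principal series of $G_M$.
For $\delta=0$, these give the obvious examples mentioned in the introduction.
For the other examples, we take $\g_N = \spp_{2n}$ with $n \geq 2$, and $\mu = 0$.
Then $Q_1 = \dots = Q_{n-1} = 1$,
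and $J(0,2\lambda)$ is the spherical representation of $\Sp_{2m}(\C)$ with infinitesimal character $\lambda$.
\begin{itemize}
\item
Let $Q_n(u) = u+\lambda$, so that $L(p)$ is a subquotient of $\Lambda^nV$.
From the unitary dual of $\mathrm{SL}_2(\C)$, we see that
it is unitary if and only if $\lambda \in \sqrt{-1}\,\R \cup [-1,1]$.
\item
The trivial representation of $\Sp_{2m}(\C)$ gives a unitary module
with $Q_n(u) = \prod_{a=1}^m(u+a)$.
\item
The even oscillator representation gives a unitary module
with $Q_n(u) = \prod_{a=1}^m(u+a-\half{1})$.
\end{itemize}
\par

Finally, let $\g_N = \spp_2$.
Sections \ref{sec.F}--\ref{sec.irr} do not use the hypothesis $N \geq 3$.
Take $m=1$, $\mu=0$ and $\lambda \in \R$.
Then $J = J(0,2\lambda)$ is hermitian, and its only $K$-type which contributes to $\FF(J)$ is the trivial one.
By Proposition \ref{Livsic}, the module $L(p) = \FF(J)$ is unitary for every real $\lambda$,
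whereas $J$ is unitary only for $|\lambda| \leq 1$.
So Theorem \ref{main} is false for $\Y(\spp_2)$.
The same example shows that $\max\{l+1,2\}$ cannot be replaced by $l+1$ in Theorem \ref{level}.

\end{document}
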